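\documentclass[letterpaper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\dens}{dens}
\newcommand{\totalK}{\underline{K}}
\newcommand{\K}{\mathcal K}
\newcommand{\Hb}{\mathcal H}
\newcommand{\Mult}[1]{\mathcal M(#1)}
\newcommand{\Otwo}{\mathcal O_2}
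\newcommand{\cont}{\mathfrak c}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\sh}{$*$-homomorphism}

\title{Classifying embeddings without a UCT assumption on the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct unital, simple, nuclear, purely infinite $C^*$-algebras $B$, with arbitrary countable $K$-theory, for which the universal coefficient theorem (UCT) computes $KK(A,B)$ for every separable nuclear $A$. Embeddings of arbitrary separable nuclear $C^*$-algebras into $B$ are therefore classified by $K$-theoretic data. These algebras have density at most the continuum, and we find Kirchberg algebras that retain uniqueness and approximate existence. In the other direction, a counting argument shows that the UCT with a single separable coefficient algebra of non-zero $K$-theory forces a finiteness property on $K_0(A)$. As a result, $C^*(\mathrm{SL}_3(\mathbb Z))$ fails the UCT with every such coefficient algebra. The UCT problem itself is not resolved.
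\end{abstract}

\maketitle

\section{Introduction}

Kirchberg \cite{Ki} and Phillips \cite{Ph} classified embeddings of separable nuclear \ca s into simple purely infinite ones by $KK$-theory. Bouwen and Gabe \cite{BG} recently brought the classification of purely infinite algebras into the framework developed for stably finite algebras in \cite{CGSTW}. In all of these treatments, one passes from $KK$-theory to $K$-theory by assuming that the \emph{domain} satisfies the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}; see for instance \cite[Theorem B]{BG}. The UCT problem asks whether this assumption is automatic for separable nuclear \ca s.

This paper falls short of solving that problem. It shows instead that the assumption can be moved from the domain to the codomain, and that codomains satisfying the new assumption exist unconditionally, with any prescribed countable $K$-theory. It also identifies an obstruction to making these codomains separable.

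\subsection*{The UCT in the second variable}
We say that a \emph{pair} $(A,B)$, with $A$ separable, satisfies the UCT if the natural maps give a short exact sequence of graded groups
\begin{equation}\label{eq:UCT}
0\to \Ext(K_*(A),K_{*+1}(B))\to KK^*(A,B)\xrightarrow{\ \Gamma\ }\Hom(K_*(A),K_*(B))\to 0 .
\end{equation}
Much is known about the algebras $A$ for which this holds for all $B$. The opposite question is raised by Schafhauser, Tikuisis and White \cite[\S3]{STW}: for which $B$ does \eqref{eq:UCT} hold for all separable nuclear $A$? The only examples known to them satisfy $KK(\,\cdot\,,B)=0$. These include $\Otwo$, and also the algebra $B(\Hb)$ which serves as the quotient of the state-kernel extension in \cite{BG}. The cases $B=\mathbb C$ and $B=\mathcal R^\omega$ are listed as open.

Outside the nuclear setting, property (T) has been a source of counterexamples since the work of Skandalis \cite{Sk}; see also \cite{HLS}. A counterexample to the UCT for $K$-homology is given in \cite[Theorem 4.1]{Calkin}.

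\subsection*{Localization and existential closure}
The failure of \eqref{eq:UCT} is measured by groups $KK^*(N,B)$ with $K_*(N)=0$. One can therefore try to enlarge $B$ until all of these groups vanish, without changing its $K$-theory. This is Bousfield's method of localization \cite{Bo}. The interpretation of the UCT as a localization statement is well established; see \cite{MN,BD}. Our task is to carry out the procedure with unital inclusions of simple, purely infinite \ca s, so that classification applies to the outcome. For this we use Kumjian's Toeplitz--Pimsner algebras \cite{Ku}.

There may be continuum many classes to remove, so the outcome need not be separable. To remain separable, we ask only for the finitary consequences of removing them. This is the usual construction of existentially closed models, which was used for \ca s in \cite{GS}. We apply it to inclusions that preserve $K$-theory.

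\subsection*{The main results}
A \emph{Kirchberg algebra} is a separable, simple, nuclear, purely infinite \ca. We call a unital inclusion of unital \ca s a \emph{$K$-inclusion} if it induces an isomorphism on $K_*$. We write $\totalK$ for total $K$-theory, $\cont=2^{\aleph_0}$, and
\[
\Pext(A,B):=\Pext(K_0(A),K_1(B))\oplus\Pext(K_1(A),K_0(B)).
\]
Every triple $(G_0,g,G_1)$ with $G_0,G_1$ countable abelian groups and $g\in G_0$ is the pointed $K$-theory of a unital Kirchberg algebra \cite[Proposition 4.3.3]{Ro}. Hence the first theorem provides examples with arbitrary countable $K$-theory (Theorems \ref{thm:local} and \ref{thm:classlocal}).

\begin{mainthm}\label{intro:A}
Every unital Kirchberg algebra admits a $K$-inclusion into a simple, nuclear, purely infinite \ca\ $B$ of density at most $\cont$ with the following properties.
\begin{enumerate}
\item The pair $(A,B)$ satisfies the UCT for every separable nuclear $A$.
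\item If $A$ is unital, separable and nuclear, then every $\lambda\in\Hom_\Lambda(\totalK(A),\totalK(B))$ with $\lambda[1_A]_0=[1_B]_0$ is induced by a unital embedding $A\to B$. The asymptotic unitary equivalence classes of such embeddings form a torsor for $\Pext(A,B)$.
\end{enumerate}
If $B$ is not required to be nuclear, then a) can be arranged for all separable $A$.
\end{mainthm}

The uniqueness statement and an approximate version of the existence statement can be obtained with a separable codomain (Theorems \ref{thm:closed} and \ref{thm:classclosed}). Let $\iota\colon B\to B_\infty=\ell^\infty(B)/c_0(B)$ denote the diagonal embedding.

\begin{mainthm}\label{intro:B}
Every unital Kirchberg algebra admits a $K$-inclusion into a Kirchberg algebra $B$ such that the following hold for every unital, separable, nuclear \ca\ $A$.
\begin{enumerate}
\item Existence: for every $\lambda\in\Hom_\Lambda(\totalK(A),\totalK(B))$ with $\lambda[1_A]_0=[1_B]_0$, some unital, full \sh\ $A\to B_\infty$ induces $\totalK(\iota)\circ\lambda$.
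\item Uniqueness: if $\Pext(A,B)=0$, then two unital embeddings $A\to B$ which agree on $\totalK$ are approximately unitarily equivalent.
\end{enumerate}
\end{mainthm}

The condition in b) holds whenever $K_*(A)$ is finitely generated. It holds for all $A$ when $K_*(B)$ is the direct sum of a divisible group and a group of bounded exponent, for example when $B$ has the $K$-theory of $\mathcal O_n$ with $n<\infty$.

The last theorem concerns the gap between Theorems \ref{intro:A} and \ref{intro:B}. Roughly speaking, $A$ is \emph{tame} over a field $k$ if the $K_0$-classes that can be written using a fixed finite subset of $A$ and a fixed spectral gap, but with matrix coefficients of arbitrary size, span a finite-dimensional subspace of $K_0(A)\otimes k$ (Definition \ref{def:tame}). The following is proved in Theorem \ref{thm:tame} and Corollary \ref{cor:T}.

\begin{mainthm}\label{intro:C}
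Let $B$ be a \ca\ of density less than $\cont$ with $K_*(B)\neq0$.
\begin{enumerate}
\item There is a prime field $k$ such that every separable $A$ for which $(A,B)$ satisfies the UCT is tame over $k$.
\item If $G$ is an infinite, residually finite group with property (T), then the pair $(C^*(G),B)$ does not satisfy the UCT.
\end{enumerate}
Consequently, among \ca s with non-zero $K$-theory which satisfy the UCT against all separable \ca s, the least possible density is exactly $\cont$.
\end{mainthm}

A separable $B$ with non-zero $K$-theory in Theorem \ref{intro:A}.a) would thus imply that all separable nuclear \ca s are tame over some field. We do not know whether this is true.

Specializing to rational $K$-theory gives a counterpart of the $\Otwo$-embedding theorem in which $K_0$ is retained (Corollary \ref{cor:Q}).

\begin{maincor}\label{intro:D}
There is a unital, simple, nuclear, purely infinite \ca\ $B$ such that, for every unital, separable, nuclear $A$, the asymptotic unitary equivalence classes of unital embeddings $A\to B$ correspond bijectively to the homomorphisms $K_0(A)\to\mathbb Q$ sending $[1_A]_0$ to $1$.
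\end{maincor}

Besides standard $KK$-theory, the proofs use the Kirchberg--Phillips classification of embeddings, the universal multicoefficient theorem and Kumjian's theorem. These are stated in \S\ref{sec:prelim} and \S\ref{sec:envelope}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$KK$-theory with non-separable coefficients}
We write $A^\dagger$ for the forced unitization, $SA$ for the suspension and $\K$ for the compact operators on $\ell^2$. The \emph{density} $\dens B$ is the least infinite cardinal that bounds the size of some dense subset of $B$.

For $A$ separable and $B$ arbitrary, we put
\[
KK(A,B):=\varinjlim KK(A,B_0),
\]
where $B_0$ ranges over the separable $C^*$-subalgebras of $B$. This agrees with Kasparov's group when $B$ is $\sigma$-unital. If $A$ satisfies the UCT in the usual sense, then \eqref{eq:UCT} holds for all $B$. See \cite[Appendix B]{CGSTW} for both facts. Direct limits of groups are exact, so the six-term sequence of a semisplit extension in the first variable \cite[Theorem 19.5.7]{Bl1} remains available for arbitrary $B$. We freely use the identifications
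\[
KK(A,B)\cong KK^1(SA,B)\cong\Ext^{-1}(SA,B)
\]
for separable $A$ and $B$. Under them, the boundary maps of a semisplit extension are given, up to sign, by the Kasparov product with its class.

\subsection{The UCT defect}
Let $A$ be separable. By \cite[\S23.10]{Bl1}, there are a separable commutative \ca\ $P_A$ and a class $\gamma_A\in KK(P_A,A)$ that induces an isomorphism on $K_*$. By the five lemma, it also induces an isomorphism on $\totalK$. Represent $\gamma_A$ by a semisplit extension
\[
0\to A\otimes\K\to N_A\to SP_A\to0 .
\]
Its boundary maps in $K$-theory are isomorphisms, so $K_*(N_A)=0$. The algebra $N_A$ is separable, and it is nuclear if $A$ is. For every $B$ and $i\in\mathbb Z/2$, we have an exact sequence
\begin{equation}\label{eq:defect}
KK^i(N_A,B)\to KK^i(A,B)\xrightarrow{\ \gamma_A^*\ }KK^i(P_A,B)\xrightarrow{\ \partial\ }KK^{i+1}(N_A,B),
\end{equation}
which is natural in $B$ and is part of a six-term exact sequence.

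\begin{lemma}\label{lem:defect}
Let $A$ be separable and $B$ arbitrary. The following are equivalent:
\begin{enumerate}
\item $(A,B)$ satisfies the UCT;
\item $\gamma_A^*\colon KK^*(A,B)\to KK^*(P_A,B)$ is an isomorphism;
\item $KK^*(N_A,B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence of b) and c) follows from the six-term sequence. The map $\Gamma$ and the map from its kernel to the $\Ext$-group are natural with respect to $KK$-classes in the first variable. The class $\gamma_A$ identifies the $\Hom$- and $\Ext$-groups of $A$ with those of $P_A$, and $P_A$ satisfies the UCT. Hence b) implies a). The converse is the five lemma.
\end{proof}

We will apply the universal multicoefficient theorem of Dadarlat and Loring \cite{DL} only to $P_A$. For unital $B$, it gives the short exact sequence
\begin{equation}\label{eq:UMCT}
0\to\Pext(A,B)\to KK(P_A,B)\to\Hom_\Lambda(\totalK(A),\totalK(B))\to0,
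\end{equation}
where we have identified $\totalK(P_A)$ with $\totalK(A)$ using $\gamma_A$.

\subsection{Classification by $KK$-theory}
The following result of Kirchberg and Phillips \cite{Ki,Ph} does not involve the UCT. In this form it is a special case of \cite[Theorem B]{Ga}.

\begin{thm}\label{thm:KP}
Let $A$ be a unital, separable, nuclear \ca\ and $B$ a unital Kirchberg algebra. The assignment $\varphi\mapsto[\varphi]$ is a bijection from the asymptotic unitary equivalence classes of unital embeddings $A\to B$ onto
\[
\{\kappa\in KK(A,B)\mid\Gamma(\kappa)[1_A]_0=[1_B]_0\}.
\]
\end{thm}

\begin{rem}\label{rem:nonsep}
Theorem \ref{thm:KP} remains true without separability of $B$. Nuclearity is separably inheritable \cite[\S II.8.5, \S IV.3.1]{Bl2}, and so is being simple and purely infinite \cite[\S5.1]{BG}. Hence every separable subalgebra of a unital, simple, nuclear, purely infinite $B$ lies in a Kirchberg subalgebra containing $1_B$. Every class in $KK(A,B)$, and every equality between two classes, already occurs over such a subalgebra, where the theorem applies.
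\end{rem}

\section{Annihilating $KK$-classes}\label{sec:envelope}

\subsection{Purely infinite envelopes}
Let $D$ be a unital \ca\ and $\pi\colon D\to B(\Hb)$ a unital faithful representation. We write $\mathcal T(\pi)$ for the Toeplitz--Pimsner algebra of the $D$-correspondence $\Hb\otimes D$ with left action $\pi\otimes1$. It is the universal \ca\ generated by a unital copy of $D$ and elements $s(\xi)$, depending linearly on $\xi\in\Hb$, such that
\[
s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1,\qquad d\,s(\xi)=s(\pi(d)\xi)\qquad(\xi,\eta\in\Hb,\ d\in D).
\]

\begin{thm}[Kumjian \cite{Ku}, Pimsner \cite{Pi}]\label{thm:Kumjian}
Suppose that $D$ and $\Hb$ are separable and that $\pi(D)$ contains no non-zero compact operator. Then $\mathcal T(\pi)$ is simple and purely infinite, and the inclusion $D\to\mathcal T(\pi)$ is a $KK$-equivalence. If $D$ is nuclear, then so is $\mathcal T(\pi)$.
\end{thm}

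We need a version for algebras which are neither unital nor separable.

\begin{lemma}\label{lem:envelope}
Let $E$ be a \ca\ and $p\in E$ a non-zero projection. There is a unital inclusion $j\colon pEp\to C$ into a simple, purely infinite \ca\ such that:
\begin{enumerate}
\item $\dens C\le\dens E$, and $C$ is nuclear if $E$ is;
\item for each separable $A$, there is an isomorphism $KK(A,E)\to KK(A,C)$ whose composition with $KK(A,pEp)\to KK(A,E)$ is $j_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a unital copy of $\Otwo$ in $B(\ell^2)$. For a $C^*$-subalgebra $E_0\subseteq E$, put
\[
D(E_0):=E_0\otimes\K+1\otimes\Otwo\subseteq E^\dagger\otimes B(\ell^2).
\]
This is a unital, split extension of $\Otwo$ by $E_0\otimes\K$. It is nuclear if $E_0$ is. Since $\Otwo$ is $KK$-equivalent to $0$, the map $x\mapsto x\otimes e_{11}$ is a $KK$-equivalence $E_0\to D(E_0)$ whenever $E_0$ is separable.

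Choose a unital faithful representation $\pi_1$ of $D(E)$ on a Hilbert space $\Hb_1$ of dimension at most $\dens E$. Let $\pi=\pi_1\otimes1$ act on $\Hb_1\otimes\ell^2$. Define
\[
T:=\mathcal T(\pi),\qquad q:=p\otimes e_{11},\qquad C:=qTq,\qquad j(x):=x\otimes e_{11}.
\]
Then $\dens C\le\dens E$.

Consider the directed set of pairs $(E_0,\Hb_0)$, where $E_0\subseteq E$ is separable and contains $p$, and $\Hb_0\subseteq\Hb_1$ is a separable closed invariant subspace on which $D(E_0)$ acts faithfully. If $E$ is nuclear, we also require $E_0$ to be nuclear. Let $T_0\subseteq T$ be generated by $D(E_0)$ and $s(\Hb_0\otimes\ell^2)$. By the universal property, $T_0$ is a non-zero quotient of the Toeplitz--Pimsner algebra of the representation of $D(E_0)$ on $\Hb_0\otimes\ell^2$. The latter algebra is simple by Theorem \ref{thm:Kumjian}, so the two are isomorphic. Hence $T_0$ is simple and purely infinite, it is nuclear if $E$ is, and both maps
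\[
E_0\longrightarrow T_0\longleftarrow qT_0q
\]
are $KK$-equivalences. For the second map, this holds because $q$ is full in $T_0$.

Every separable subalgebra of $E$, of $T$ or of $C$ is contained in some $E_0$, $T_0$ or $qT_0q$, respectively. It follows that $C$ is simple and purely infinite, and nuclear if $E$ is. Passing to direct limits, the maps $E\to T\leftarrow C$ induce isomorphisms on $KK(A,\,\cdot\,)$. The two resulting maps $pEp\to T$ coincide, which gives b).
\end{proof}

\subsection{Removing one class}

\begin{prop}\label{prop:kill}
Let $B$ be a non-zero unital \ca, $N$ a separable \ca\ with $K_*(N)=0$, and $x\in KK(N,B)$. There is a $K$-inclusion $j\colon B\to C$ such that $C$ is simple and purely infinite, $\dens C\le\dens B$ and $j_*(x)=0$. If $B$ and $N$ are nuclear, then $C$ can be taken nuclear.
\end{prop}
\begin{proof}
The class $x$ is the image of some $x_0\in KK(N,B_0)$, where $B_0\subseteq B$ is separable and contains $1_B$. Represent $x_0$ by a semisplit extension
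\[
0\to B_0\otimes\K\to E_0\to SN\to0 .
\]
Up to sign, $x_0$ is the image of the Bott class under the boundary map $KK^1(N,SN)\to KK(N,B_0\otimes\K)$. By exactness, $x_0$ maps to zero in $KK(N,E_0)$.

The inclusion $B_0\otimes\K\to B\otimes\K$ is non-degenerate, so it induces a map of corona algebras. Composing the Busby map of $E_0$ with it gives an extension
\[
0\to B\otimes\K\to E\to SN\to0,
\]
together with a \sh\ $E_0\to E$ extending the inclusion of the ideals. Thus $x$ maps to zero in $KK(N,E)$. Since $K_*(SN)=0$, the map $K_*(B\otimes\K)\to K_*(E)$ is an isomorphism. Moreover, $\dens E=\dens B$, and $E$ is nuclear if $B$ and $N$ are.

Apply Lemma \ref{lem:envelope} to $p=1_B\otimes e_{11}$, for which $pEp\cong B$. Part b) with $A=N$ gives $j_*(x)=0$. With $A=\mathbb C$ and $A=C_0(\mathbb R)$, it shows that $j$ is a $K$-inclusion.
\end{proof}

\subsection{Removing all classes}

\begin{thm}\label{thm:local}
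Let $B_0$ be a unital Kirchberg algebra. Let $\mathcal C$ be either the class of separable nuclear \ca s or the class of all separable \ca s. There is a $K$-inclusion $B_0\subseteq B$, with $B$ simple, purely infinite and of density at most $\cont$, such that $(A,B)$ satisfies the UCT for all $A\in\mathcal C$. In the first case, $B$ can be taken nuclear.
\end{thm}
\begin{proof}
Let $\mathcal N$ be a set of representatives for the isomorphism classes of algebras in $\mathcal C$ with vanishing $K$-theory. It has cardinality at most $\cont$. By a \emph{task} over a \ca\ $C$ we mean a pair $(N,x)$ with $N\in\mathcal N$ and $x\in KK(N,C)$. If $\dens C\le\cont$, then $C$ has at most $\cont^{\aleph_0}=\cont$ separable subalgebras. A $KK$-group of separable algebras has at most $\cont$ elements. Hence there are at most $\cont$ tasks over $C$.

Regard $\cont$ as an initial ordinal. Fix a surjection $\xi\mapsto(\eta(\xi),\zeta(\xi))$ from $\cont$ onto $\cont\times\cont$ with $\eta(\xi)\le\xi$. We recursively construct a chain $(B_\xi)_{\xi<\cont}$ of $K$-inclusions between simple, purely infinite \ca s of density at most $\cont$, which are nuclear in the first case. As soon as $B_\eta$ has been constructed, we enumerate the tasks over it by $\cont$, allowing repetitions.

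Given $B_\xi$, let $(N,x)$ be task number $\zeta(\xi)$ over $B_{\eta(\xi)}$. Obtain $B_{\xi+1}$ by applying Proposition \ref{prop:kill} to the image of $x$ in $KK(N,B_\xi)$. At limit ordinals, take the inductive limit. Simplicity, pure infiniteness, nuclearity and the density bound pass to these limits, and continuity of $K$-theory shows that all inclusions remain $K$-inclusions. The same applies to the inductive limit $B$ of the whole chain.

The cofinality of $\cont$ is uncountable, so each separable subalgebra of $B$ lies in some $B_\eta$. Thus every element of $KK(N,B)$ with $N\in\mathcal N$ comes from a task over some $B_\eta$. That task was annihilated at a later stage, so $KK(N,B)=0$. For $A\in\mathcal C$, this applies to $N_A$ and $SN_A$, and Lemma \ref{lem:defect} completes the proof.
\end{proof}

\section{The size of a coefficient algebra}

\subsection{Classes of bounded scale}
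For an invertible self-adjoint matrix $h$ over a unital \ca, let $\langle h\rangle$ denote the $K_0$-class of its positive spectral projection. Let $\epsilon\colon A^\dagger\to\mathbb C1\subseteq A^\dagger$ be the canonical character. Matrix amplifications of a map are denoted by the same symbol.

\begin{defn}\label{def:tame}
Let $A$ be a \ca\ and $F\subseteq A^\dagger$ a finite set. An \emph{$F$-pencil} is a self-adjoint element
\[
h=\sum_{a\in F}a\otimes c_a\in A^\dagger\otimes M_m,
\]
where $m\in\mathbb N$ is arbitrary, $\|c_a\|\le1$ for all $a\in F$, and $h^2\ge1$. It defines a class $[h]:=\langle h\rangle-\langle\epsilon(h)\rangle\in K_0(A)$. We write $K_0(A;F)$ for the subgroup generated by the classes of all $F$-pencils.

Given a field $k$, we say that $A$ is \emph{tame over $k$} if, for each finite $F\subseteq A^\dagger$, the image of $K_0(A;F)$ spans a finite-dimensional subspace of $K_0(A)\otimes k$.
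\end{defn}

The next proposition is related to Dadarlat's result that the natural topology on the $KK$-groups of separable \ca s is separable \cite{Da}. What we need is that one finite piece of a cycle determines its pairing with all $F$-pencils at once, regardless of their matrix size.

\begin{prop}\label{prop:count}
Let $A$ be separable, $F\subseteq A^\dagger$ finite and $B$ arbitrary. As $\kappa$ ranges over $KK(A,B)$, there are at most $\dens B$ distinct homomorphisms
\[
\Gamma(\kappa)|_{K_0(A;F)}\colon K_0(A;F)\to K_0(B).
\]
\end{prop}
\begin{proof}
Fix $\kappa$ and represent it by a Cuntz pair. This is a pair of \sh s $\varphi,\psi\colon A\to\Mult I$ with $\varphi(a)-\psi(a)\in I$, where $I=B_0\otimes\K$ for some separable $B_0\subseteq B$. Extend both maps unitally to $A^\dagger$. For a positive contraction $v\in\Mult I$ and self-adjoint $x,y\in\Mult I\otimes M_m$, put
\[
s(v):=(1-v^4)^{1/2},\qquad
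Y_v(x,y):=\begin{pmatrix}vxv&s(v)\\ s(v)&-vyv\end{pmatrix},
\]
where $v$ acts as $v\otimes1_m$.

We claim that there is a positive contraction $u\in I$ such that, with $u_t:=t1+(1-t)u$,
\begin{equation}\label{eq:gap}
Y_{u_t}(\varphi(h),\psi(h))^2\ge\tfrac12
\quad\text{and}\quad
Y_{u_t}(\psi(h),\psi(h))^2\ge\tfrac12
\end{equation}
for all $t\in[0,1]$ and all $F$-pencils $h$. To see this, let $u$ run through an approximate unit of $I$ which is quasicentral for $\varphi(A)\cup\psi(A)$. Write $x=\varphi(h)$ and $y=\psi(h)$. Both have norm at most $\sum_{a\in F}\|a\|$, and
\[
\|[u_t,x]\|\le\sum_{a\in F}\|[u,\varphi(a)]\|,\qquad
\|[u_t,y]\|\le\sum_{a\in F}\|[u,\psi(a)]\|.
\]
These bounds tend to zero and are independent of $t$ and $h$. By polynomial approximation, $[s(u_t),x]$ and $[s(u_t),y]$ also tend to zero uniformly in $t$ and $h$. Since $s(u_t)^2\le4(1-u_t)\le4(1-u)$, we further have
\[
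\|s(u_t)(x-y)\|\le2\sum_{a\in F}\|(1-u)^{1/2}(\varphi(a)-\psi(a))\|\longrightarrow0 .
\]
Hence, up to an error tending to zero uniformly in $t$ and $h$, the square $Y_{u_t}(x,y)^2$ equals
\[
\begin{pmatrix}u_t^2x^2u_t^2+s(u_t)^2&0\\0&u_t^2y^2u_t^2+s(u_t)^2\end{pmatrix}.
\]
This matrix dominates $1$, because $x^2,y^2\ge1$ and $u_t^4+s(u_t)^2=1$. The same computation applies to $Y_{u_t}(y,y)$, which proves the claim. Fix such a $u$.

Next we express $\Gamma(\kappa)[h]$ in terms of $u$. Let
\[
\mathbb D:=\{(a,b)\in\Mult I\oplus\Mult I\mid a-b\in I\}.
\]
The second coordinate map is a split surjection with kernel $I\oplus0$, so we may regard $K_0(I)$ as a subgroup of $K_0(\mathbb D)$. By the usual description of the action of a Cuntz pair on $K_0$, the class $\Gamma(\kappa)[h]$ is the image in $K_0(B)$ of
\[
\langle(x,y)\rangle-\langle(y,y)\rangle\in K_0(I).
\]
The scalar matrix $\epsilon(h)$ contributes nothing, as $\varphi$ and $\psi$ agree on it. By \eqref{eq:gap}, the class
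\[
\big\langle\big(Y_{u_t}(x,y),Y_{u_t}(y,y)\big)\big\rangle-\big\langle\big(Y_{u_t}(y,y),Y_{u_t}(y,y)\big)\big\rangle\in K_0(\mathbb D)
\]
does not depend on $t$. At $t=1$ it equals $\langle(x,y)\rangle-\langle(y,y)\rangle$. At $t=0$ all entries lie in $I^\dagger$, and the two matrices $Y_u(x,y)$ and $Y_u(y,y)$ have the same scalar part. Reading off the first coordinate, we obtain
\begin{equation}\label{eq:index}
\Gamma(\kappa)[h]=\langle Y_u(x,y)\rangle-\langle Y_u(y,y)\rangle\quad\text{in }K_0(B\otimes\K)\subseteq K_0((B\otimes\K)^\dagger).
\end{equation}

The two matrices in \eqref{eq:index} are determined by the coefficients $c_a$ of $h$ and by the tuple
\[
\sigma(\kappa):=\Big(s(u)-1,\ (u\varphi(a)u)_{a\in F},\ (u\psi(a)u)_{a\in F}\Big)\in(B\otimes\K)^{2|F|+1}.
\]
Choose one such tuple for each $\kappa$. Suppose that $\sigma(\kappa)$ and $\sigma(\kappa')$ differ by less than $\delta:=1/(2|F|+2)$ in each coordinate. For every $F$-pencil, the corresponding matrices in \eqref{eq:index} then differ by less than $1/2$. Their inverses have norm at most $\sqrt2$, so the line segments joining them consist of invertible self-adjoint elements. Therefore $\Gamma(\kappa)$ and $\Gamma(\kappa')$ agree on $K_0(A;F)$. Finally, $(B\otimes\K)^{2|F|+1}$ is covered by $\dens B$ sets of diameter less than $\delta$.
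\end{proof}

\subsection{The UCT forces tameness}

\begin{thm}\label{thm:tame}
Let $A$ be separable, let $\dens B<\cont$, and suppose that $(A,B)$ satisfies the UCT.
\begin{enumerate}
\item If $p$ is a prime and multiplication by $p$ is not bijective on $K_*(B)$, then $A$ is tame over $\mathbb F_p$.
\item If $K_0(B)$ or $K_1(B)$ contains a copy of $\mathbb Q$, then $A$ is tame over $\mathbb Q$.
\end{enumerate}
If $K_*(B)\ne0$, then at least one of these cases occurs.
\end{thm}
\begin{proof}
Put $k=\mathbb F_p$ in case a) and $k=\mathbb Q$ in case b). We first find $B'$ such that $\dens B'<\cont$, the pair $(A,B')$ satisfies the UCT, and $K_0(B')$ contains the additive group of $k$. By Lemma \ref{lem:defect}, the UCT for a pair is unaffected by suspending the second variable. In case b), we can therefore take $B$ or $SB$.

In case a), let $Z_p$ be the mapping cone of the unital map $\mathbb C\to M_p$. Consider the semisplit extension
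\[
0\to SB\otimes M_p\to B\otimes Z_p\to B\to0 .
\]
It is the directed union of the corresponding extensions for separable subalgebras of $B$, so it gives a six-term sequence for $KK^*(N_A,\,\cdot\,)$. Since $KK^*(N_A,B)=0$, we get $KK^*(N_A,B\otimes Z_p)=0$. The boundary maps in $K$-theory are multiplication by $\pm p$. Hence $K_*(B\otimes Z_p)$ is non-zero and annihilated by $p^2$, so it has an element of order $p$ in some degree. Take $B'$ to be $B\otimes Z_p$ or its suspension.

Suppose now that some $K_0(A;F)$ spans an infinite-dimensional subspace $V$ of $K_0(A)\otimes k$. There are at least $\cont$ linear functionals on $V$, and each extends to $K_0(A)\otimes k$. Composing with $k\subseteq K_0(B')$, we obtain $\cont$ homomorphisms $K_0(A)\to K_0(B')$ with distinct restrictions to $K_0(A;F)$. By the UCT for $(A,B')$, all of them are induced by elements of $KK(A,B')$. This contradicts Proposition \ref{prop:count}.

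For the last sentence, if a) applies to no prime, then $K_0(B)$ and $K_1(B)$ are rational vector spaces.
\end{proof}

Taking $B=\mathbb C$, or $B$ the universal UHF algebra, shows that every separable \ca\ satisfying the UCT is tame over every prime field. A separable nuclear \ca\ which is not tame would therefore answer the UCT problem in the negative. Without nuclearity, Kazhdan projections provide such examples.

\begin{cor}\label{cor:T}
Let $G$ be an infinite, residually finite group with property (T), such as $\mathrm{SL}_3(\mathbb Z)$. Then $C^*(G)$ is not tame over any field. Hence $(C^*(G),B)$ fails the UCT whenever $K_*(B)\ne0$ and $\dens B<\cont$.
\end{cor}
\begin{proof}
Write $A=C^*(G)$, with canonical unitaries $u_g$. Let $S$ be a finite symmetric generating set. By property (T), there is $\eta\in(0,1]$ such that the spectrum of $|S|^{-1}\sum_{g\in S}\rho(g)$ lies in $[-1,1-\eta]\cup\{1\}$ for every unitary representation $\rho$ of $G$. The spectral projection at $1$ is the projection onto the invariant vectors. Put
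\[
F:=\Big\{\tfrac{2}{\eta|S|}u_g\ \Big|\ g\in S\Big\}\cup\Big\{\big(\tfrac2\eta-1\big)1_{A^\dagger}\Big\}.
\]
For a finite-dimensional irreducible unitary representation $\alpha$ of $G$, set
\[
h_\alpha:=\frac{2}{\eta|S|}\sum_{g\in S}u_g\otimes\overline{\alpha}(g)-\Big(\frac2\eta-1\Big)1_{A^\dagger}\otimes1 .
\]
Its spectrum lies in $(-\infty,-1]\cup\{1\}$, and $\epsilon(h_\alpha)\le-1$. In particular, $h_\alpha$ is an $F$-pencil.

A finite-dimensional irreducible representation $\beta$ induces a homomorphism $\beta_*\colon K_0(A)\to\mathbb Z$. By Schur's lemma,
\[
\beta_*[h_\alpha]=\dim(\beta\otimes\overline\alpha)^G=
\begin{cases}1&\text{if }\alpha\cong\beta,\\0&\text{otherwise.}\end{cases}
\]
Thus the classes $[h_\alpha]$, for inequivalent $\alpha$, are linearly independent in $K_0(A)\otimes k$ for every field $k$. There are infinitely many of them, since $G$ is infinite and residually finite. The second statement now follows from Theorem \ref{thm:tame}.
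\end{proof}

Together with Theorem \ref{thm:local} for the class of all separable \ca s, this proves Theorem \ref{intro:C}.

\section{Separabilization}

Corollary \ref{cor:T} shows that the conclusion of Theorem \ref{thm:local} cannot in general be passed to a separable subalgebra. We replace it with a property that involves only countably many conditions. It is phrased in terms of the sequentially split \sh s of Barlak and Szab\'o \cite{BS}.

\begin{defn}
A unital Kirchberg algebra $B$ is \emph{$K$-closed} if, for every $K$-inclusion $j\colon B\to C$ into a Kirchberg algebra, there is a unital \sh\ $\theta\colon C\to B_\infty$ with $\theta\circ j=\iota$.
\end{defn}

\begin{thm}\label{thm:closed}
Every unital Kirchberg algebra $B_0$ admits a $K$-inclusion into a $K$-closed Kirchberg algebra.
\end{thm}
\begin{proof}
By a polynomial we mean a non-commutative $*$-polynomial with coefficients in $\mathbb Q+i\mathbb Q$, constant terms allowed. A \emph{condition} over a set $S$ is a finite system of inequalities
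\[
\|p_i(b,x)\|<r_i ,
\]
where the $p_i$ are polynomials, the $r_i$ are rational, $b$ is a finite tuple from $S$ and $x$ is a finite tuple of unknowns. There are countably many conditions over a countable set.

We construct $K$-inclusions $B_0\subseteq B_1\subseteq\cdots$ of Kirchberg algebras, together with increasing countable dense subsets $S_n\subseteq B_n$. Using a diagonal enumeration, we consider one condition over $S_m$ at stage $m$, in such a way that each condition over each $S_n$ is considered at some stage $m\ge n$. If there is a $K$-inclusion of $B_m$ into a Kirchberg algebra in which this condition has a solution, let $B_{m+1}$ be such an algebra. Otherwise, let $B_{m+1}=B_m$. The inductive limit $B$ is a Kirchberg algebra, and each $B_m\subseteq B$ is a $K$-inclusion. Put $S=\bigcup_nS_n$.

Let $B\subseteq C$ be a $K$-inclusion into a Kirchberg algebra. Then $B_m\subseteq C$ is a $K$-inclusion for every $m$. By construction, every condition over $S$ which has a solution in $C$ therefore has one in $B$.

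Let $b=(b_1,b_2,\dots)$ enumerate $S$, and let $c=(c_1,c_2,\dots)$ be dense in the unit ball of $C$. Let $p_1,p_2,\dots$ enumerate the polynomials in two infinite sequences of variables. For each $n$, the previous paragraph gives a sequence $x^{(n)}=(x^{(n)}_1,x^{(n)}_2,\dots)$ in $B$ such that
\[
\|x^{(n)}_l\|<2\quad(l\in\mathbb N),\qquad
\|p_i(b,x^{(n)})\|<\|p_i(b,c)\|+\tfrac1n\quad(i\le n).
\]
Here the unknowns not occurring in $p_1,\dots,p_n$ are set equal to zero. Let $x_l\in B_\infty$ be represented by $(x_l^{(n)})_n$. Then $\|p(\iota(b),x)\|\le\|p(b,c)\|$ for all polynomials $p$. Hence $p(b,c)\mapsto p(\iota(b),x)$ is well defined and extends to a unital \sh\ $\theta\colon C\to B_\infty$. It agrees with $\iota$ on $S$, and therefore on $B$.
\end{proof}

\section{Classification}

\subsection{Classification of embeddings}
We first complete the proof of Theorem \ref{intro:A}.

\begin{thm}\label{thm:classlocal}
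Let $A$ be a unital, separable, nuclear \ca, and let $B$ be a unital, simple, nuclear, purely infinite \ca\ such that $(A,B)$ satisfies the UCT. Let $\lambda\in\Hom_\Lambda(\totalK(A),\totalK(B))$ satisfy $\lambda[1_A]_0=[1_B]_0$. Then $\lambda$ is induced by a unital embedding $A\to B$, and the asymptotic unitary equivalence classes of such embeddings form a torsor for $\Pext(A,B)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:defect}, we may replace $KK(P_A,B)$ with $KK(A,B)$ in \eqref{eq:UMCT}. Thus the classes in $KK(A,B)$ which induce $\lambda$ form a coset of $\Pext(A,B)$. All of them send $[1_A]_0$ to $[1_B]_0$. Now apply Theorem \ref{thm:KP} and Remark \ref{rem:nonsep}.
\end{proof}

\subsection{Separable codomains}
In view of Theorem \ref{thm:closed}, the next result contains Theorem \ref{intro:B}.

\begin{thm}\label{thm:classclosed}
Let $B$ be a $K$-closed Kirchberg algebra and $A$ a unital, separable, nuclear \ca.
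\begin{enumerate}
\item Existence: for every $\lambda\in\Hom_\Lambda(\totalK(A),\totalK(B))$ with $\lambda[1_A]_0=[1_B]_0$, there is a unital, full \sh\ $\varphi\colon A\to B_\infty$ with $\totalK(\varphi)=\totalK(\iota)\circ\lambda$.
\item Uniqueness: if two unital embeddings $\varphi,\psi\colon A\to B$ satisfy $\gamma_A^*[\varphi]=\gamma_A^*[\psi]$, then they are approximately unitarily equivalent. In particular, this holds when $\totalK(\varphi)=\totalK(\psi)$ and $\Pext(A,B)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Existence: use \eqref{eq:UMCT} to lift $\lambda$ to some $y\in KK(P_A,B)$. Consider
\[
\partial y\in KK^1(N_A,B)\cong KK(SN_A,B).
\]
The algebra $SN_A$ is separable and nuclear, and its $K$-theory vanishes. Proposition \ref{prop:kill} gives a $K$-inclusion $j\colon B\to C$ into a Kirchberg algebra with $j_*(\partial y)=0$. By naturality and exactness of \eqref{eq:defect}, there is $\kappa\in KK(A,C)$ with $\gamma_A^*\kappa=j_*y$. Since $\gamma_A$ is an isomorphism on $\totalK$, the class $\kappa$ induces $\totalK(j)\circ\lambda$. In particular, it preserves the class of the unit. By Theorem \ref{thm:KP}, it is the class of a unital embedding $\varphi_0\colon A\to C$.

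Choose a unital \sh\ $\theta\colon C\to B_\infty$ with $\theta\circ j=\iota$, and put $\varphi=\theta\circ\varphi_0$. Then $\totalK(\varphi)=\totalK(\iota)\circ\lambda$. The map $\varphi$ is full, because $\varphi_0$ is injective, $C$ is simple and $\theta$ is unital.

Uniqueness: by \eqref{eq:defect}, the class $[\varphi]-[\psi]$ is the image of some $x\in KK(N_A,B)$. Proposition \ref{prop:kill} gives a $K$-inclusion $j\colon B\to C$ into a Kirchberg algebra with $j_*(x)=0$. Then $[j\circ\varphi]=[j\circ\psi]$, so these two embeddings are asymptotically unitarily equivalent by Theorem \ref{thm:KP}. Composing with a map $\theta$ as above, we find that $\iota\circ\varphi$ and $\iota\circ\psi$ are approximately unitarily equivalent in $B_\infty$. Unitaries in $B_\infty$ lift to sequences of unitaries in $B$, so $\varphi$ and $\psi$ are approximately unitarily equivalent. The last sentence of b) follows from \eqref{eq:UMCT}.
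\end{proof}

\subsection{Corollaries}

\begin{cor}\label{cor:Q}
There are a unital, simple, nuclear, purely infinite \ca\ $B$ and a unital Kirchberg algebra $B'$, both with pointed $K$-theory $(\mathbb Q,1,0)$, such that the following hold for every unital, separable, nuclear $A$.
\begin{enumerate}
\item The map $\varphi\mapsto K_0(\varphi)$ is a bijection from the asymptotic unitary equivalence classes of unital embeddings $A\to B$ onto the homomorphisms $K_0(A)\to\mathbb Q$ sending $[1_A]_0$ to $1$. In particular, $A$ embeds unitally into $B$ if and only if $[1_A]_0$ has infinite order.
\item Two unital embeddings $A\to B'$ are approximately unitarily equivalent if and only if they agree on $K_0$.
\end{enumerate}
\end{cor}
\begin{proof}
Start with a unital Kirchberg algebra whose pointed $K$-theory is $(\mathbb Q,1,0)$. Obtain $B$ from the nuclear case of Theorem \ref{thm:local}, and $B'$ from Theorem \ref{thm:closed}. Since $\mathbb Q$ is divisible, the UCT gives
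\[
KK(A,B)\cong\Hom(K_0(A),\mathbb Q)\cong KK(P_A,B').
\]
Part a) follows from Theorem \ref{thm:KP} and Remark \ref{rem:nonsep}. For its last sentence, note that an element of an abelian group can be sent to $1\in\mathbb Q$ by a homomorphism exactly when it has infinite order. Part b) follows from Theorem \ref{thm:classclosed}.b), as approximately unitarily equivalent maps agree on $K_0$.
\end{proof}

\begin{rem}
If the UCT problem has a positive answer, then one can take $B=B_0$ in the nuclear case of Theorem \ref{thm:local} and in Theorem \ref{intro:B}. Our arguments do not show that the algebras we construct are $KK$-equivalent to $B_0$. In particular, they do not establish the UCT with coefficients in $\mathbb C$ or in $\mathcal R^\omega$.
\end{rem}

\end{document}
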